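# Density estimates for nonlocal and local phase transitions with arbitrary double-well potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Caffarelli–Córdoba density estimate for every continuous double-well potential, with no growth, monotonicity or differentiability condition at the wells. The result holds for all $p>1$ and $s\in(0,1]$, for measurable kernels and coefficients, and uniformly as $s\to1$. We also show that each phase present contains a ball of proportional size. When $sp<1$, the proportionality constant is independent of the potential. Counterexamples show that our structural condition on $x$-dependent potentials cannot be dropped, and we find the exact range of exponents in which the estimate holds for local quasiminimizers.

## 1. Introduction

We place the pure phases at $0$ and $1$; the usual normalization is $2u-1$. A *density estimate* says that if a minimizer $u$ stays away from $0$ on a set of fixed measure, then $|\{u>\theta\}\cap B_R|\ge cR^n$ for large $R$.

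### 1.1. Known results

For nondegenerate wells the estimate is due to Caffarelli and Córdoba [CC] and, for the Gagliardo seminorm, to Savin and Valdinoci [SV1, SV2]. For degenerate wells, $W(\tau)\asymp\tau^m$ with $m>p$, the best results I know are the following.

* Dipierro, Farina, Giacomin and Valdinoci [DFGV1, Theorem 1.3] treat the kernel $|x-y|^{-n-sp}$ with $sp<1$, assuming $W\in C^1$ and $W'(\tau)\ge c\tau^{m-1}$ near $0$.
* In [DFGV2] they cover all $s\in(0,1)$, $\varepsilon$-minimizers and the limit $s\to1$. They still assume $W\asymp\tau^m$ and a quantitative monotonicity condition.
* In the local case, Dipierro, Farina and Valdinoci [DFV] treat quasiminimizers when $pm/(m-p)>n$.
* Savin and Zhang [SZ] remove this restriction for minimizers of $\int|\nabla u|^p+W(u)$ with $W\in C^1$ and $W'\asymp\tau^{m-1}$. For quasiminimizers they remove it provided the estimate is already known in one large ball.
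* Zhang [Z] allows measurable coefficients in the local case, for potentials of polynomial order that are monotone on each half of the interval, but only when $1<p<n/(n-1)$.

All these results require a polynomial rate at the well, and their constants depend on that rate.

### 1.2. Setting

Fix $n\ge1$, $p>1$, $0<s_0\le s\le1$, $\Lambda\ge1$ and $\theta\in(0,1)$. Let $u:\mathbb R^n\to[0,1]$ be measurable and let $B$ be a ball. For $s<1$ put
$$
\mathcal E(u,B)=\iint_{\mathbb R^{2n}\setminus(B^c)^2}|u(x)-u(y)|^pK(x,y)\,dx\,dy+\int_BW(x,u)\,dx,
$$
where $K$ is symmetric and measurable, and
$$
\Lambda^{-1}(1-s)\le K(x,y)\,|x-y|^{n+sp}\le\Lambda(1-s).
$$
For $s=1$ put
$$
\mathcal E(u,B)=\int_BF(x,u,\nabla u)+W(x,u)\,dx,\qquad \Lambda^{-1}|\xi|^p\le F(x,\tau,\xi)\le\Lambda|\xi|^p,
$$
with $F$ Borel and $\mathcal E(u,B)=\infty$ if $u\notin W^{1,p}(B)$.

We call $u$ an *$\varepsilon$-subminimizer* in $\Omega$ if, for every ball $B\Subset\Omega$, we have $\mathcal E(u,B)<\infty$ and
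$$
\mathcal E(u,B)\le\mathcal E(v,B)+\varepsilon
$$
whenever $0\le v\le u$ and $v=u$ outside a compact subset of $B$. We call $u$ a *minimizer* if this holds with $\varepsilon=0$ and with $0\le v\le 1$ in place of $0\le v\le u$.

The potential is a Borel function on $\mathbb R^n\times[0,1]$ satisfying two conditions.

**(W1)** We have $0\le W\le\Lambda$ and $W(x,0)=0$. For $0<\tau\le\theta$ we have $W(x,\tau)\ge\omega(\tau)$, where $\omega$ is positive and nondecreasing and $\omega(\theta/2)\ge1/\Lambda$.

**(W2)** There are levels $t_j\in(0,\theta]$ and numbers $\beta_j\to0$ such that, for all $x$,
$$
W(x,t_j)\le\beta_j\qquad\text{and}\qquad W(x,t_j)\le W(x,\tau)\quad\text{for }t_j\le\tau\le\theta .
$$

**Both conditions hold, for some $\Lambda$, for every continuous double-well potential $W(\tau)$.** More generally, they hold for $W=a(x)W_0(\tau)$ if $a$ lies between positive constants and $W_0\ge0$ is bounded, lower semicontinuous and positive on $(0,\theta]$, with $W_0(0)=W_0(0^+)=0$. Indeed, take $\omega(t)=\inf a\cdot\min_{[t,\theta]}W_0$, and let $t_j$ be a minimum point of $W_0$ on $[\theta/j,\theta]$. Thus $W_0$ may be infinitely flat, or have local minima accumulating at the well.

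Given (W1), condition (W2) also holds if $W(x,\cdot)$ is nondecreasing on a fixed interval $[0,\tau_0]$ and $\sup_xW(x,\tau)\to0$ as $\tau\to0$.

A constant is *universal* if it depends only on $n,p,s_0,\Lambda,\theta$. The *data* are these parameters together with $\omega$ and $(t_j,\beta_j)$. Unless stated otherwise, $c$ and $C$ are universal.

### 1.3. Results

**Theorem 1 (density estimate).** Assume (W1) and (W2). There is a universal $c>0$ with the following property. Given $\theta_1\in(0,1)$ and $r_0,c_0>0$, there are $R_0,\varepsilon_0>0$, depending only on these numbers and the data, such that if $R\ge R_0$, $u$ is an $\varepsilon_0$-subminimizer in $B_R$, and
$$
|\{u>\theta_1\}\cap B_{r_0}|\ge c_0, \tag{1.1}
$$
then
$$
|\{u>\theta\}\cap B_R|\ge cR^n .
$$
If moreover $W\ge\lambda>0$ on $\mathbb R^n\times[\theta,\theta_2]$, the same bound holds for $\{u>\theta_2\}$, with $R_0$ depending also on $\lambda$.

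**Theorem 2 (clean balls).** Suppose that $W(x,\tau)$ and $W(x,1-\tau)$ both satisfy (W1) and (W2) with $\theta=1/2$. There is a universal $c>0$ with the following property. Given $\theta_1,\theta_2\in(0,1)$, there is $R_0$, depending only on $\theta_1,\theta_2$ and the data, such that if $R\ge R_0$, $u$ is a minimizer in $B_R$, and $|\{u>\theta_1\}\cap B_1|>0$, then $u>\theta_2$ almost everywhere in some ball of radius $cR$ contained in $B_R$.

**Theorem 3.** If $sp<1$, the constants $c$ in Theorems 1 and 2 can be chosen to depend only on $n,s,p,\theta$ and the ellipticity constant of $K$. The constants $R_0,\varepsilon_0$ may then depend also on $s$.

In particular, for the energy of [DFGV1] with any continuous double-well potential, the phase contains a ball of radius $c(n,s,p)R$.

Theorem 1 removes the growth and monotonicity assumptions from the main theorem of [DFGV1], from that of [DFGV2], and from the theorem on minimizers in [SZ]. It extends the theorem of [Z] to every $p>1$.

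Theorem 2 also extends the uniform convergence of interfaces in [DFGV1, Corollary 1.7] to all these potentials. Indeed, if blow-downs of minimizers tend to $0$ in $L^1(B)$, they tend to $0$ in $L^\infty_{\rm loc}(B)$, since otherwise a subsequence would exceed $1/2$ on balls of fixed radius. The same holds at the phase $1$.

The next corollary allows arbitrarily degenerate wells in the vector-valued estimate of Alikakos and Fusco [AF], and includes nonlocal systems.

**Corollary 4.** Let $p=2$, with $F=|\xi|^2$ if $s=1$. Let $\mathcal W:\mathbb R^d\to[0,\infty)$ be continuous with $\mathcal W(0)=0$. Suppose that $\tau\mapsto\mathcal W(\tau\nu)$ is positive and nondecreasing on $(0,\theta]$ for each unit vector $\nu$. Then Theorem 1 holds for $u=|U|$ whenever $U$ minimizes the corresponding vector-valued energy and $|U|\le1$.

Finally, let $W_m(\tau)=\tau^m(1-\tau)^m$ and $p^*=np/(n-p)$, and put $J(u,O)=\int_O|\nabla u|^p+W_m(u)$. A *$Q$-minimizer* of $J$ satisfies $J(u,O)\le QJ(v,O)$ whenever $O$ is bounded and open and $v=u$ outside $O$.

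**Theorem 5 (sharpness).**

(a) Suppose that either

* $s=1$, $F=|\xi|^p$, $p<n$ and $m>p^*$; or
* $s<1$, $p=2$, $2s<n$, $K=(1-s)|x-y|^{-n-2s}$ and $m\ge m_0(n,s)$.

Then there are a continuous potential $W(x,\tau)\asymp W_m(\tau)$ and a continuous minimizer $u_0$ in $\mathbb R^n$ with $u_0(0)=2/3$ and $u_0\to0$ at infinity. Hence (W2) cannot be dropped.

(b) Let $1<p<n$ and $m>p$. The following statement holds if and only if $m\le p^*$: for every $Q$, every $Q$-minimizer $u:\mathbb R^n\to[0,1]$ of $J$ with $|\{u>1/2\}|>0$ satisfies
$$
\liminf_{R\to\infty}R^{-n}|\{u\ge1/2\}\cap B_R|>0 .
$$

The condition of [DFV] is $m<p^*$. The new parts of (b) are the endpoint and the failure beyond it.

### 1.4. Method

We follow the two-step plan of [SZ]: find one large ball in which the phase is dense, then propagate the density. Averaging over the radius of a competitor is used in [SV1, DFGV1, SZ], and truncation at levels above the well is used in [Z].

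The main new step is Proposition 3.1. We truncate $u$ at a level $t_j$ from (W2). Away from the cutoff layer, this raises the potential energy by at most $\beta_j|\{u>\theta\}|$. If there is no dense ball, a Poincaré inequality absorbs this loss. Each truncation then gains a fixed negative power of the radius, and finitely many truncations contradict (1.1). No equation or supersolution is needed.

## 2. Three inequalities

Write
$$
[w]^p=(1-s)\iint_{\mathbb R^{2n}}\frac{|w(x)-w(y)|^p}{|x-y|^{n+sp}}\,dx\,dy\quad(s<1),\qquad [w]^p=\int_{\mathbb R^n}|\nabla w|^p\quad(s=1),
$$
and $V_t(r)=|\{u>t\}\cap B_r|$. Define
$$
k(\tau)=\begin{cases}1,&0\le\tau\le1,\\(1-s)\tau^{-sp},&\tau>1,\end{cases}\qquad h(r)=\frac1r\int_0^rk(\tau)\,d\tau,\qquad\gamma=\min\{s_0,\tfrac12\}.
$$
Both $k$ and $h$ are nonincreasing. For $\tau>r\ge1$ we have $k(\tau)\le h(r)(r/\tau)^\gamma$. Integrating, we find for $r,\lambda\ge1$ that
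$$
h(\lambda r)\le3\lambda^{-\gamma}h(r),\qquad r^{-1}\le h(r)\le3r^{-\gamma}. \tag{2.1}
$$

For a function $w$ and a set $A$, put
$$
G_w(\ell)=\frac1{|B_\ell|}\int_{B_\ell}\|w(\cdot+z)-w\|_{L^p}^p\,dz,\qquad M_A(\ell)=\int_A\frac{|B_\ell(x)\setminus A|}{|B_\ell|}\,dx .
$$

Part (a) of the next lemma is a standard estimate in the spirit of [BBM]. Part (b) plays the role of the geometric inequality of [SV2]. We prove it by translations, as in the approach to isoperimetry of [CS].

**Lemma 2.1.** Let $w\ge0$ be bounded with compact support.

(a) For $\ell>0$ we have $G_w(\ell)\le C\ell^{sp}[w]^p$.

(b) Let $0<a<b$, $A=\{w>b\}$ and $D=\{a<w\le b\}$. For $\ell\ge1$,
$$
h(\ell)M_A(\ell)\le C\big((b-a)^{-p}[w]^p+|D|\big).
$$

*Proof.* Fubini's theorem gives
$$
(1-s)\int_0^\infty G_w(\tau)\,\tau^{-1-sp}\,d\tau\le C[w]^p\qquad(s<1). \tag{2.2}
$$

(a) For $s=1$, use $\|w(\cdot+z)-w\|_p\le|z|\,\|\nabla w\|_p$. For $s<1$, let $0<\tau\le\ell$ and $j=\lceil\ell/\tau\rceil$, so that $\ell\le j\tau\le2\ell$. The triangle inequality gives
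$$
G_w(\ell)\le2^nG_w(j\tau)\le2^nj^pG_w(\tau)\le2^{n+p}(\ell/\tau)^pG_w(\tau).
$$
Insert this in (2.2) and use $(1-s)\int_0^\ell\tau^{p-1-sp}\,d\tau=\ell^{p-sp}/p$.

(b) Put $X=(b-a)^{-p}[w]^p+|D|$ and $\sigma=2^{-n-2}M_A(\ell)/\ell$. We may assume $\sigma>0$.

The number $M_A(\tau)$ is the average over $B_\tau$ of $\mu(z)=|\{x\in A:x+z\notin A\}|$. Since $\mu(jz)\le j\mu(z)$, the argument in (a) gives $M_A(\tau)\ge2\sigma\tau$ for $\tau\le\ell$. If $x\in A$ and $x+z\notin A$, then either $x+z\in D$ or $w(x)-w(x+z)>b-a$. Hence
$$
2\sigma\tau\le(b-a)^{-p}G_w(\tau)+|D|\qquad(0<\tau\le\ell). \tag{2.3}
$$
Taking $\tau=1$ and using (a), we get $\sigma\le CX$.

Let $\tau_*=\min\{\ell,\max\{1,|D|/\sigma\}\}$. Then
$$
\sigma\int_0^{\tau_*}k\le\sigma+|D|\le CX .
$$
For $\tau_*<\tau<\ell$, (2.3) gives $\sigma\tau\le(b-a)^{-p}G_w(\tau)$. By (2.2), $\sigma\int_{\tau_*}^\ell k\le CX$; for $s=1$ this integral is zero. Adding the two bounds gives $\sigma\ell h(\ell)\le CX$. ∎

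**Lemma 2.2.** Let $u$ be an $\varepsilon$-subminimizer in $\Omega$. Let $\varphi:\mathbb R^n\to[0,1]$ be Lipschitz and equal to $1$ outside a ball $B'\Subset\Omega$. Then $w=(u-\varphi)_+$ satisfies
$$
c[w]^p+\int_{\{w>0\}}\big(W(x,u)-W(x,\varphi)\big)\,dx\le\varepsilon+C\int_{\{w>0\}}g\,dx,
$$
where $g=|\nabla\varphi|^p$ if $s=1$, and otherwise
$$
g(x)=(1-s)\int_{\mathbb R^n}\frac{|\varphi(x)-\varphi(y)|^{p-1}\min\{|\varphi(x)-\varphi(y)|,u(x)\}}{|x-y|^{n+sp}}\,dy .
$$
Here $c,C$ depend only on $p$ and the ellipticity of $K$ or $F$.

*Proof.* Compare $u$ with $v=\min\{u,\varphi\}=u-w$ in a ball $B$ with $B'\Subset B\Subset\Omega$. Both energies are finite.

If $s=1$, the integrands agree almost everywhere on $\{w=0\}$. On $\{w>0\}$ we have
$$
F(x,u,\nabla u)-F(x,\varphi,\nabla\varphi)\ge c|\nabla w|^p-C|\nabla\varphi|^p,
$$
and the claim follows.

Let $s<1$. Pairs with $w(x)=w(y)$ do not contribute to the difference of the energies. By symmetry, it suffices to consider pairs with $b:=w(x)-w(y)>0$. Put $a=v(x)-v(y)$ and $d=|\varphi(x)-\varphi(y)|$. Since $v(x)=\varphi(x)$ and $v(y)\le\varphi(y)$, we have $a\ge-d$. By convexity, $|a+b|^p-|a|^p$ is nondecreasing in $a$. Therefore
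$$
|u(x)-u(y)|^p-|v(x)-v(y)|^p\ge|b-d|^p-d^p\ge2^{-p}b^p-(p+1)d^{p-1}\min\{b,d\}.
$$
The last inequality is clear if $b\ge2d$. If $b<2d$, it follows from
$$
|b-d|^p-d^p\ge-pd^{p-1}\min\{b,d\},\qquad(b/2)^p\le d^{p-1}\min\{b,d\}.
$$
Now use $b\le u(x)$ and integrate against $K$. ∎

**Lemma 2.3.** Let $r\ge1$ and $t\in[0,1)$, and let $u$ be an $\varepsilon$-subminimizer in $B_{3r}$. There are $\rho\in(r,2r)$ and a function $w$ supported in $B_{3r}$ such that $0\le w\le(u-t)_+$, $w=(u-t)_+$ in $B_\rho$, and
$$
c[w]^p+\int_{B_\rho\cap\{u>t\}}\big(W(x,u)-W(x,t)\big)+|\{w>0\}\setminus B_\rho|\le\varepsilon+Ch(r)\int_{B_{3r}\cap\{u>t\}}\sqrt u. \tag{2.4}
$$

*Proof.* For $\rho\in(r,2r)$, apply Lemma 2.2 with
$$
\psi(x)=\min\{1,(|x|-\rho)_+\},\qquad\varphi=t+(1-t)\psi^2 .
$$
Suppose $w(x)>0$. Then $u(x)>t$ and $\psi(x)^2<u(x)$, so $|x|<\rho+\sqrt{u(x)}$.

Put $e=|\psi(x)-\psi(y)|$ and $d=|\varphi(x)-\varphi(y)|$. Then $d\le2e$ and $d\le2e\sqrt{u(x)}+e^2$. Considering the cases $e\le\sqrt{u(x)}$ and $e>\sqrt{u(x)}$ separately, we get
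$$
\min\{d,u(x)\}\le3e\sqrt{u(x)} .
$$
Also $e\le\min\{1,|x-y|\}$, and $e=0$ if $|x-y|<\rho-|x|$. Integrating in $y$ gives
$$
g(x)\le C\sqrt{u(x)}\;k\big(\big||x|-\rho\big|\big).
$$
This also holds for $s=1$, because $|\nabla\varphi|\le2\psi\,\mathbf 1_{\{\rho<|x|<\rho+1\}}$.

On $\{w>0\}\setminus B_\rho$ we use $W(x,u)-W(x,\varphi)\ge-\Lambda$. The left side of (2.4) is therefore at most
$$
\varepsilon+\int_{B_{3r}\cap\{u>t\}}\Big(C\sqrt u\;k\big(\big||x|-\rho\big|\big)+(\Lambda+1)\mathbf 1_{\{0\le|x|-\rho<\sqrt{u(x)}\}}\Big)\,dx .
$$
Since $k$ is nonincreasing, the average of this expression over $\rho\in(r,2r)$ is at most
$$
\varepsilon+\Big(2Ch(r)+\frac{\Lambda+1}r\Big)\int_{B_{3r}\cap\{u>t\}}\sqrt u. \tag{2.5}
$$
Choose $\rho$ at which the expression does not exceed its average, and use $1/r\le h(r)$. ∎

We record the case $t=0$. Since $\omega(\theta/2)\ge1/\Lambda$, there is $w$ supported in $B_{3r}$, with $0\le w\le u$ and $w=u$ in $B_r$, such that
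$$
[w]^p+\int_{B_r}W(x,u)+|\{\theta/2<w\le\theta\}|\le C\Big(\varepsilon+h(r)\int_{B_{3r}}\sqrt u\Big). \tag{2.6}
$$
Note that $h(r)r^n\ge1$. So if $\varepsilon\le1$, the right side is at most $Ch(r)r^n$. In particular,
$$
\int_{B_r}W(x,u)\le Cr^{n-\gamma}. \tag{2.7}
$$

## 3. Finding one dense ball

**Proposition 3.1.** Given $L\ge1$ and $\theta_1,r_0,c_0$, there are $R_1,\varepsilon_1>0$, depending only on these numbers and the data, with the following property. If $u$ is an $\varepsilon_1$-subminimizer in $B_{R_1}$ satisfying (1.1), then for some $y\in B_{R_1}$,
$$
|\{u>\theta\}\cap B_L(y)|\ge\tfrac12|B_L| .
$$

*Proof.* We choose $R_1$ and $\varepsilon_1$ at the end; no constant before that depends on them. Suppose that
$$
|\{u>\theta\}\cap B_L(y)|<\tfrac12|B_L|\qquad\text{for all }y\in B_{R_1}. \tag{3.1}
$$

*Step 1: one truncation.* Let $t'\in(0,\theta/2]$. Choose $t=t_j$ from (W2) with
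$$
\beta_j\le\min\{\omega(t')/2,\ c_*/L\},
$$
where $c_*$ is a small universal constant fixed below. Since $\omega(t)\le\beta_j<\omega(t')$, we have $t<t'$.

For $1\le r\le R_1/3$, take $\rho$ and $w$ from Lemma 2.3, and set
$$
P=\int_{B_\rho\cap\{t<u\le\theta\}}\big(W(x,u)-W(x,t)\big),\qquad X=[w]^p+P+|\{w>0\}\setminus B_\rho| .
$$
The integrand of $P$ is nonnegative by (W2). On $\{u>\theta\}$ we have $W(x,u)-W(x,t)\ge-\beta_j$. Thus (2.4) gives
$$
cX\le\varepsilon_1+Ch(r)V_t(3r)+\beta_jV_\theta(\rho). \tag{3.2}
$$
Since $\beta_j\le\omega(t')/2\le\omega(\theta/2)/2$, we also have
$$
|\{t'<u\le\theta\}\cap B_\rho|\le\frac{2P}{\omega(t')},\qquad|\{\theta/2<u\le\theta\}\cap B_\rho|\le2\Lambda P. \tag{3.3}
$$

Apply Lemma 2.1(b) to $w$ with $a=\theta/2-t$, $b=\theta-t$ and $\ell=L$. The set $A=\{w>\theta-t\}$ satisfies
$$
\{u>\theta\}\cap B_\rho\subset A\subset\{u>\theta\}\cap B_{R_1}.
$$
By (3.1), $M_A(L)\ge|A|/2\ge V_\theta(\rho)/2$. The set $D$ lies in the union of $\{\theta/2<u\le\theta\}\cap B_\rho$ and $\{w>0\}\setminus B_\rho$, so $|D|\le CX$ by (3.3). Since $h(L)\ge1/L$, we obtain
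$$
V_\theta(\rho)\le CLX. \tag{3.4}
$$

If $c_*$ is small, (3.4) lets us absorb the last term of (3.2) into its left side. Combining the result with (3.3), (3.4) and (2.1), we get
$$
V_{t'}(r)\le C\Big(L+\frac1{\omega(t')}\Big)\big(\varepsilon_1+r^{-\gamma}V_t(3r)\big)\qquad(1\le r\le R_1/3). \tag{3.5}
$$

*Step 2: finitely many truncations.* Fix an integer $N>n/\gamma$. Put $\tau_0=\min\{\theta_1,\theta/2\}$. For $i=1,\dots,N$, let $\tau_i$ be the level $t$ that Step 1 assigns to $t'=\tau_{i-1}$. These levels depend only on $\theta_1$, $L$ and the data.

Suppose $R_1=3^Nr$ with $r\ge\max\{1,r_0\}$. Apply (3.5) successively at the radii $r,3r,\dots,3^{N-1}r$, and use $V_{\tau_N}(3^Nr)\le|B_{3^Nr}|$. This gives
$$
c_0\le V_{\tau_0}(r)\le C_1\big(\varepsilon_1+r^{n-N\gamma}\big),
$$
where $C_1$ depends only on $\theta_1$, $L$ and the data. Choosing $r$ large and $\varepsilon_1$ small gives a contradiction. ∎

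## 4. Propagation and proof of Theorem 1

The next proposition is a counterpart of [SZ, Theorem 1.1]. It does not use (W2).

**Proposition 4.1.** There are a universal $\delta\in(0,1/2)$ and a number $L\ge1$, depending only on the data, with the following property. If $r\ge L$ and $u$ is a $\delta$-subminimizer in $B_{9r}$, then
$$
V_\theta(r)\ge\delta|B_r|\quad\Longrightarrow\quad V_\theta(9r)\ge\delta|B_{9r}| .
$$

*Proof.* The constants $C$ below do not depend on $\delta$ or $L$. Take $\delta$ so small that $\delta^2\le\theta$ and $9(2\delta)^{1/n}\le1$. Suppose that $V_\theta(r)\ge\delta|B_r|$ but $V_\theta(9r)<\delta|B_{9r}|$.

By (2.7) at radius $3r$,
$$
|\{\delta^2<u\le\theta\}\cap B_{3r}|\le\frac{Cr^{n-\gamma}}{\omega(\delta^2)}\le\delta r^n,
$$
provided $L$ is large in terms of $\delta$ and $\omega(\delta^2)$. Splitting $B_{3r}$ at the levels $\delta^2$ and $\theta$ gives $\int_{B_{3r}}\sqrt u\le C\delta r^n$. Hence the function $w$ in (2.6) satisfies
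$$
[w]^p+|\{\theta/2<w\le\theta\}|\le C\delta h(r)r^n. \tag{4.1}
$$

The set $A=\{w>\theta\}$ satisfies $\delta|B_r|\le|A|\le\delta|B_{9r}|$. Let $\ell=9(2\delta)^{1/n}r\le r$, and enlarge $L$ so that $\ell\ge1$. Since $|B_\ell|\ge2|A|$, we have $M_A(\ell)\ge|A|/2\ge c\delta r^n$. Lemma 2.1(b), (4.1) and (2.1) now give
$$
h(\ell)\le Ch(r)\le C\delta^{\gamma/n}h(\ell).
$$
This is false if $\delta$ is a sufficiently small universal constant. ∎

**Proof of Theorem 1.** Take $\delta,L$ from Proposition 4.1, and then $R_1,\varepsilon_1$ from Proposition 3.1. Let $\varepsilon_0=\min\{\delta,\varepsilon_1\}$ and $R\ge2(R_1+L)$.

There is $y\in B_{R_1}$ such that $\{u>\theta\}$ has density at least $1/2$ in $B_L(y)$. Note that $B_{R/2}(y)\subset B_R$. Our hypotheses are invariant under translation. By Proposition 4.1, the density is at least $\delta$ in $B_{9^iL}(y)$ whenever $9^iL\le R/2$. The largest such $i$ gives
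$$
V_\theta(R)\ge\delta|B_{R/18}| .
$$

For the last assertion, apply this bound in $B_{R/3}$. By (2.7), the set $\{\theta<u\le\theta_2\}\cap B_{R/3}$ has measure at most $C\lambda^{-1}R^{n-\gamma}$. For large $R$, removing it costs at most half of the lower bound. ∎

## 5. Proofs of Theorems 2 and 3 and Corollary 4

We first pass from a pointwise condition to (1.1), by De Giorgi's iteration.

**Lemma 5.1.** If $u$ is a $0$-subminimizer in $B_2$ and $V_{\theta_1}(1)>0$, then $V_{\theta_1/2}(2)\ge c\,\theta_1^{pn/\gamma}$.

*Proof.* For $i\ge0$ put
$$
r_i=1+2^{-i-1},\qquad\lambda_i=\theta_1(1-2^{-i-1}),\qquad Y_i=V_{\lambda_i}(r_i).
$$
Let $\varphi$ equal $\lambda_i$ in $B_{r_{i+1}}$ and $1$ outside $B_{r_i}$, and be radially affine in between. In Lemma 2.2 we then have $g\le C2^{ip}$ and $|\{w>0\}|\le Y_i$. Hence $[w]^p\le C2^{ip}Y_i$.

Also $w>\theta_12^{-i-2}$ on a set of measure at least $Y_{i+1}$. Choose $\ell$ with $|B_\ell|=2Y_i$. Lemma 2.1(a) gives
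$$
\tfrac12(\theta_12^{-i-2})^pY_{i+1}\le G_w(\ell)\le C2^{ip}Y_i^{1+sp/n}.
$$
Since $Y_i\le|B_2|$, it follows that $Y_{i+1}\le C\theta_1^{-p}4^{ip}Y_i^{1+\gamma/n}$. If $Y_0\le c\,\theta_1^{pn/\gamma}$ with $c$ small, induction gives $Y_i\le4^{-ipn/\gamma}Y_0\to0$. This contradicts $Y_i\ge V_{\theta_1}(1)>0$. ∎

**Proof of Theorem 2.** The function $1-u$ minimizes an energy of the same type. Apply Lemma 5.1 and Theorem 1 to $u$, and to $1-u$ with initial level $(1-\theta_2)/2$. For $R$ and $\ell$ large in terms of $\theta_1,\theta_2$ and the data, we obtain:

1. $V_{1/2}(R/3)\ge cR^n$.
2. If $B_\ell(y)\subset B_R$ and $|\{u\le\theta_2\}\cap B_1(y)|>0$, then $|\{u<1/2\}\cap B_\ell(y)|\ge c\ell^n$.

Let $\ell=\eta R$, where $\eta\le1/6$ is a universal constant to be chosen. Suppose that every ball of radius $\ell$ in $B_R$ meets $\{u\le\theta_2\}$ in positive measure. For $x\in B_{R/3}$, apply statement 2 at a density point $y\in B_\ell(x)$ of that set. This gives
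$$
|\{u<1/2\}\cap B_{2\ell}(x)|\ge c\ell^n\qquad(x\in B_{R/3}). \tag{5.1}
$$

Take $w$ from (2.6) with $r=R/3$, and let $A=\{w>1/2\}$. Then $A\subset\{u>1/2\}$, and the two sets coincide in $B_{R/3}$. By statement 1 and (5.1), $M_A(2\ell)\ge cR^n$. Lemma 2.1(b), (2.6) and (2.1) give
$$
h(2\ell)\le Ch(R/3)\le C\eta^\gamma h(2\ell).
$$
This is false for small universal $\eta$. ∎

**Proof of Theorem 3.** In this proof $c,C$ depend only on $n,s,p,\theta$ and the ellipticity of $K$. Since $sp<1$, we have $h(r)\asymp r^{-sp}$ for $r\ge1$.

The potential enters (2.5) only through the term $(\Lambda+1)/r$, which is at most $h(r)$ for large $r$. For such $r$, the function $w$ in (2.6) therefore satisfies
$$
[w]^p\le C\Big(\varepsilon+r^{-sp}\int_{B_{3r}}\sqrt u\Big). \tag{5.2}
$$

In Proposition 4.1, replace Lemma 2.1(b) by the Sobolev inequality $\|w\|_{L^{np/(n-sp)}}\le C[w]$ (see [MS]). We get
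$$
c(\delta r^n)^{1-sp/n}\le|A|^{1-sp/n}\le C[w]^p\le C\delta r^{n-sp}.
$$
This is a contradiction for a $\delta$ independent of $W$. Proposition 3.1 and Lemma 5.1 affect only $R_0$ and $\varepsilon_0$. This proves the claim for Theorem 1.

For Theorem 2, the constant in (5.1) is now independent of $W$. The last assertion of Theorem 1 gives $V_{3/4}(R/3)\ge cR^n$. Together with (5.1), this yields $G_w(2\ell)\ge cR^n$. Lemma 2.1(a) and (5.2) give $R^n\le C\ell^{sp}R^{n-sp}$. This is false if $\eta=\ell/R$ is small, independently of $W$. ∎

**Proof of Corollary 4.** We use the polar form, as in [AF]. Write $U=u\nu$ with $\nu$ Borel and $|\nu|=1$. For a scalar competitor $0\le v\le u$,
$$
|v(x)\nu(x)-v(y)\nu(y)|^2=|v(x)-v(y)|^2+v(x)v(y)|\nu(x)-\nu(y)|^2 .
$$
If $s=1$, then $v\nu\in W^{1,2}(B)$, since it is the limit as $\eta\to0$ of the functions $vU/\max\{u,\eta\}$, which are bounded in $W^{1,2}(B)$. Moreover $|\nabla(v\nu)|^2=|\nabla v|^2+v^2|\nabla\nu|^2$ on $\{u>0\}$, while $\nabla(v\nu)$ and $\nabla v$ vanish almost everywhere on $\{u=0\}$.

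In both cases the angular term does not increase when $u$ is replaced by $v$. Thus $u$ is a $0$-subminimizer for the potential $W(x,\tau)=\mathcal W(\tau\nu(x))$. This potential satisfies (W1) and (W2), with $t_j=\theta/j$ and data independent of $\nu$. ∎

## 6. Proof of Theorem 5

In this section constants may depend on $n,p,s,m$, unless stated otherwise.

### Part (a)

We take $u_0=\frac23\varrho^{-\alpha}$, with $\varrho\asymp1+|x|$ and $\alpha>0$ specified below. Set
$$
\zeta(\sigma)=\min\{1,4|\sigma-1|\},\qquad W(x,\tau)=\kappa\big(1+M\zeta(\tau/u_0(x))\big)W_m(\tau),
$$
with $\kappa,M>0$ to be chosen. Then $\kappa W_m\le W\le\kappa(1+M)W_m$.

Let $v$ be a competitor of finite energy in a ball $B$, and put $z=\zeta(v/u_0)$. Where $z<1$ we have $\frac34u_0<v<\frac54u_0\le\frac56$. At those points $W_m(v)\ge cu_0^m$ and $|W_m(v)-W_m(u_0)|\le Cu_0^mz$. Hence
$$
W(x,v)-W(x,u_0)\ge\begin{cases}\kappa(cM-C)\,u_0^m\,z,&z<1,\\-\kappa u_0^m,&z=1.\end{cases} \tag{6.1}
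$$

**The local case.** Let $p'=p/(p-1)$ and put
$$
\kappa=1,\qquad\varrho=(1+|x|^{p'})^{1/p'},\qquad\alpha=\frac p{m-p},\qquad q=\alpha m=p(\alpha+1).
$$
The condition $m>p^*$ says exactly that $q<n$. Direct computation gives $|\nabla\varrho|\le1$ and
$$
|\nabla u_0|^p\le C\varrho^{-q},\qquad|\nabla u_0|^{p-2}\nabla u_0=-c\,\varrho^{\alpha-q}x,
$$
as well as
$$
(n-b)\varrho^{-b}\le\operatorname{div}(\varrho^{-b}x)\le n\varrho^{-b}\qquad(0<b<n). \tag{6.2}
$$

Put
$$
H=|\nabla v|^p-|\nabla u_0|^p-p|\nabla u_0|^{p-2}\nabla u_0\cdot\nabla(v-u_0).
$$
Convexity gives $H\ge0$, and Young's inequality gives $|\nabla v|^p\le2H+C\varrho^{-q}$.

Integrate the linear term by parts. Using (6.2) with $b=q-\alpha$, the bound $(u_0-v)_+\le u_0z$, and (6.1), we obtain
$$
\mathcal E(v,B)-\mathcal E(u_0,B)\ge\int H+(cM-C)\int_{\{z<1\}}\varrho^{-q}z-C\int_{\{z=1\}}\varrho^{-q}. \tag{6.3}
$$

To bound the last term, let $f=(2z-1)_+$ and $T=\{1/2<z<1\}$. The function $f$ has compact support, and
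$$
|\nabla f|\le C(\varrho^\alpha|\nabla v|+\varrho^{-1})\mathbf 1_T .
$$
Use (6.2) with $b=q$, integrate by parts, and note that $1+\alpha-q=-q/p'$. For every $\eta>0$, Young's inequality gives
$$
\int_{\{z=1\}}\varrho^{-q}\le C\int\varrho^{1-q}|\nabla f|\le C\int_T\big(\varrho^{-q/p'}|\nabla v|+\varrho^{-q}\big)\le\eta\int H+C_\eta\int_T\varrho^{-q}z .
$$
Choose $\eta$ small and then $M$ large. The right side of (6.3) is then nonnegative, so $u_0$ is a minimizer.

**The nonlocal case.** Take $\varrho=(1+|x|^2)^{1/2}$ and $\alpha=2s/(m-2)\le s$. Then $u_0^m=(2/3)^{m-2}u_0^2\varrho^{-2s}$. We claim that
$$
\Big|\,\mathrm{P.V.}\!\int\frac{u_0(x)-u_0(y)}{|x-y|^{n+2s}}\,dy\,\Big|\le C(n,s)\,\alpha\,u_0(x)\varrho(x)^{-2s}. \tag{6.4}
$$
On $|y-x|\le\varrho(x)/2$, use $|D^2u_0(y)|\le C(n)\alpha u_0(x)\varrho(x)^{-2}$. On the complement we have $|x-y|\ge(\varrho(x)+\varrho(y))/5$. There we use
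$$
|\sigma^\alpha-1|\le\frac\alpha s(\sigma^s+\sigma^{-s}),\qquad\sigma=\frac{\varrho(x)}{\varrho(y)} .
$$
Integrating these bounds proves (6.4).

The fractional Hardy inequality states that $[f]^2\ge c(n,s)\int f^2|x|^{-2s}$ for $f\in H^s(\mathbb R^n)$ when $2s<n$ (see [MS]). Expand the quadratic energy around $u_0$, and apply this inequality to $v-u_0$ together with (6.4). Writing $e=|v/u_0-1|$, we get
$$
\mathcal E(v,B)-\mathcal E(u_0,B)\ge\int\Big(u_0^2\varrho^{-2s}(c_2e^2-C_2\alpha e)+W(x,v)-W(x,u_0)\Big)\,dx,
$$
where $c_2,C_2$ depend only on $n$ and $s$.

Take $m$ so large that $C_2\alpha\le c_2/8$, and take $\kappa=c_2/32$. Where $z=1$ we have $e\ge1/4$, so the integrand is nonnegative by (6.1). Where $z<1$ we have $e=z/4$, so the integrand is nonnegative once $M$ is large. ∎

### Part (b)

If $m>p^*$, the local example satisfies $W_m\le W\le(1+M)W_m$. So $u_0$ is a $(1+M)$-minimizer of $J$, and the statement fails.

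Let $m\le p^*$, and suppose the conclusion fails for some $u$. We use [SZ, Theorem 1.1]: if $\{u\ge1/2\}$ has density at least $1/2$ in one sufficiently large ball, then its density in all larger concentric balls is bounded below. Hence there is $L\ge1$ such that this set has density less than $1/2$ in every ball of radius $L$. Constants may now depend on $L$ and $Q$.

Poincaré's inequality for $(u-1/2)_+$ gives
$$
|\{u>3/4\}\cap B_L(y)|\le C\int_{B_L(y)}|\nabla u|^p .
$$
Therefore $\int_{B_L(y)}(|\nabla u|^p+u^m)\le CJ(u,B_L(y))$. Integrating over $y\in B_{r+L}$, we obtain
$$
I(r):=\int_{B_r}\big(|\nabla u|^p+u^m\big)\le CJ(u,B_{r+2L}).
$$

Fix $\eta\in(0,1)$. For $r\ge4L/\eta$, put $\Delta(r)=I((1+\eta)r)-I(r)$. Compare $u$ with $\chi u$, where $0\le\chi\le1$, $\chi=0$ in $B_{r+2L}$, $\chi=1$ outside $B_{(1+\eta)r}$, and $|\nabla\chi|\le2/(\eta r)$. Hölder's inequality and $n(1-p/m)\le p$ give
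$$
I(r)\le C_3\big(\Delta(r)+\eta^{-p}\Delta(r)^{p/m}\big), \tag{6.5}
$$
with $C_3$ independent of $\eta$.

The function $I$ is nondecreasing and eventually positive. By (6.5), $\Delta(r)$ is bounded away from zero for large $r$, so $I(r)\to\infty$. By (6.5) again, $\Delta(r)\to\infty$. Since $p<m$, we conclude that $I(r)\le2C_3\Delta(r)$ for large $r$, that is,
$$
I((1+\eta)r)\ge\Big(1+\frac1{2C_3}\Big)I(r).
$$
Choose $\eta$ with $(1+\eta)^n<1+1/(2C_3)$. Then $r^{-n}I(r)$ is unbounded as $r\to\infty$. This contradicts the standard bound $J(u,B_r)\le Cr^{n-1}$ for $Q$-minimizers and $r\ge2$ (see [SZ, §2.1]). ∎
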